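# Exact tails and relaxation rates for two oscillators driven at infinite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Hairer's model of two coupled oscillators, one in contact with a Langevin reservoir and the other driven by noise without friction. We prove that the quartic model is null recurrent at its critical temperature, which confirms Hairer's conjecture that it has no steady state there. Below that temperature, we find asymptotic equivalents for the tail of the energy and for the total variation distance to the steady state. For every softer confining potential in the model, we compute the exact constant in the exponential or fractional exponential tail of the energy. Whenever relaxation is stretched exponential, we compute its exact constant as well. The convergence results are true limits, valid for every initial condition.

## 1 Introduction

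This article concerns the diffusion $X_t$ on $\mathbb R^4$ given by
$$
\begin{aligned}
dq_i&=p_i\,dt,\qquad i=0,1,\\
dp_0&=-V_1'(q_0)\,dt+\alpha(q_1-q_0)\,dt-\gamma p_0\,dt+\sqrt{2\gamma T}\,dw_0,\\
dp_1&=-V_1'(q_1)\,dt+\alpha(q_0-q_1)\,dt+\sqrt{2\gamma T_\infty}\,dw_1 .
\end{aligned}\tag{1.1}
$$
Here $\alpha,\gamma,T,T_\infty>0$ and $w_0,w_1$ are independent Wiener processes. The energy is
$$H=\tfrac12(p_0^2+p_1^2)+V_1(q_0)+V_1(q_1)+\tfrac\alpha2(q_0-q_1)^2 .$$
We make the same assumptions on the potential as [Hai09]. It is even and $C^2$, and
$$V_1(x)=\frac{|x|^{2k}}{2k}+R_1(x),\qquad |R_1^{(j)}(x)|\le C|x|^{2k-1-j}\quad(|x|\ge1,\ j\le2).$$
We take $k>0$, since no steady state exists otherwise [Hai09].

Hairer [Hai09] showed that an invariant probability measure $\mu_\star$ exists for $k<2$ and does not exist for $k>2$. For $k=2$, it exists below a critical value of $T_\infty$ and not above it. He left the critical value open and conjectured non-existence. His main theorem also gives the orders of magnitude of the tails of $\mu_\star$ and of the speed of convergence. Algebraic exponents are determined there up to an arbitrary $\varepsilon$, and exponential ones up to unspecified constants. The lower bounds on the speed hold along a sequence of times.

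Later work has treated other networks of oscillators [CEHR18], and Brešar and Mijatović [BM24] have given general criteria for lower bounds that hold at all times. We know of no later result that decides the critical case of (1.1) or identifies its sharp constants. The closest results of that precision are one-dimensional. They concern stationary tails of chains with asymptotically zero drift [DKW13] and exit times of Brownian motion with a power law drift [DS07].

We now define the constants that appear in our result.

For $k>1$, let $H_f(P,Q)=P^2/2+|Q|^{2k}/2k$. Along its orbit of energy one, let $\Phi$ be the primitive in time of $Q$ that has mean zero, and let $C_k$ be the mean of $\Phi^2$. Thus $C_2\approx0.635$ is the constant $\hat C$ of [Hai09]. Set
$$\kappa=\frac2k-1,\qquad b=\gamma\alpha^2C_k,\qquad D=\frac{2k}{k+1}\gamma T_\infty ,$$
$$\zeta=\frac34\,\frac{\alpha^2C_2-T_\infty}{T_\infty}\quad(k=2),\qquad \beta=\frac b{\kappa D}=\frac{(k+1)\alpha^2C_k}{2(2-k)T_\infty}\quad(1<k<2).$$

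For $k<1$, let $T_\star$ be the largest eigenvalue of
$$\Sigma=T\,\mathrm{Id}+T_\infty\begin{pmatrix}1+s^2&-s&-s\\-s&1&0\\-s&0&1+s^2\end{pmatrix},\qquad s=\frac\gamma{\sqrt\alpha}.\tag{1.2}$$
For $k=1$, let $T_\star$ be the largest eigenvalue of the stationary covariance of the linear model $V_1(x)=x^2/2$, in linear coordinates $y$ in which its energy is $|y|^2/2$.

Finally, put $\hat T=T+T_\infty$ and
$$m=\frac1\kappa-2,\ \ a=\frac{b^2\beta^m}{D}\quad(1<k<2),\qquad m=\frac1k-2,\ \ a=\frac{4(k\hat T)^{-m}}{\gamma\hat T}\quad(k<1).\tag{1.3}$$
When $m>0$, set $J=\int_0^1\sqrt{1-s^m}\,ds$ and
$$I=\min_{r>0}\Big(\frac a4r^{-m}+Jr\Big)=(1+m)\Big(\frac Jm\Big)^{\frac m{1+m}}\Big(\frac a4\Big)^{\frac1{1+m}}.\tag{1.4}$$

Write $\mathcal P_t$ for the transition semigroup and $d_x(t)=\sup_A|\mathcal P_t(x,A)-\mu_\star(A)|$.

**Theorem 1.1.** *If $k>2$, or if $k=2$ and $T_\infty\ge\alpha^2C_2$, then (1.1) is Harris recurrent and has no invariant probability measure. In all other cases it has a unique invariant probability measure $\mu_\star$. The following asymptotics then hold as $E,t\to\infty$, for every $x\in\mathbb R^4$.*

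| Parameter range | $\mu_\star(H>E)$ | $d_x(t)$ |
|---|---|---|
| $k=2,\ T_\infty<\alpha^2C_2$ | $(c_\star+o(1))\,E^{-\zeta}$ | $(c_\star/\zeta!+o(1))\,(Dt)^{-\zeta}$ |
| $\frac43<k<2$ | $\exp(-(\beta+o(1))E^\kappa)$ | $\exp(-(I+o(1))\,t^{\kappa/(1-\kappa)})$ |
| $1<k\le\frac43$ | $\exp(-(\beta+o(1))E^\kappa)$ | see Remark 1.4 |
| $\frac12\le k\le1$ | $\exp(-(1+o(1))E/T_\star)$ | see Remark 1.4 |
| $0<k<\frac12$ | $\exp(-(1+o(1))E/T_\star)$ | $\exp(-(I+o(1))\,t^{k/(1-k)})$ |

*Here $c_\star\in(0,\infty)$ does not depend on $x$, and $\zeta!=\int_0^\infty z^\zeta e^{-z}dz$. Moreover, the following bounds hold for all $x$ and all $t>0$.*

- *In the first row, $d_x(t)\le C\,(H(x)/t)^\zeta$.*
- *In the second row, $d_x(t)\le C_\varepsilon\exp\big(C_\varepsilon H(x)^\kappa-(I-\varepsilon)t^{\kappa/(1-\kappa)}\big)$ for every $\varepsilon>0$.*
- *In the last row, $d_x(t)\le C_\varepsilon\exp\big(C_\varepsilon H(x)-(I-\varepsilon)t^{k/(1-k)}\big)$ for every $\varepsilon>0$.*

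In these bounds and from now on, a constant is added to $H$ so that $H\ge1$.

**Remark 1.2.** We have no closed formula for $c_\star$, but the relation
$$d_x(t)\sim\frac1{\zeta!}\,\mu_\star\big(H>\tfrac43\gamma T_\infty t\big)$$
contains no unknown constant. The prefactor $H^\zeta$ replaces $H^{\zeta+1+\varepsilon}$ in [Hai09] and is optimal; see Section 6.1.

**Remark 1.3.** The non-integrability theorem in Section 5.3 of the arXiv version of [Hai09] assumes $k>4/3$. Sections 5.3 and 5.4 below give lower bounds in the whole range $1<k<2$.

**Remark 1.4.** For $\frac12\le k\le\frac43$, convergence is exponentially fast [Hai09]. We expect the rate to depend on the potential in bounded regions, and we prove nothing new about it.

Section 2 explains where the constants come from. Section 3 collects the general tools. Sections 4, 5 and 6 deal with recurrence, tails and convergence for $k>1$. Section 7 treats $k\le1$.

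### 1.1 Notations

The letters $c,C,\delta$ denote positive constants that may change from line to line. For functions on $\mathbb R^4$, the symbols $o$, $O$, $\sim$ and $\asymp$ refer to $|x|\to\infty$. The hitting time of a set $K$ is $\tau_K$, and $K_0$ is the closed unit ball. We put
$$U(q)=V_1(q)+\tfrac\alpha2 q^2,\qquad \mathsf f(q)=|q|^{2k-2}q .$$

A *test function* is a $C^1$ function with continuous second derivatives in $p$. This is enough for Itô's formula. Let $\mathcal L$ be the generator, and set
$$\Gamma(f,g)=\gamma T\,\partial_{p_0}f\,\partial_{p_0}g+\gamma T_\infty\,\partial_{p_1}f\,\partial_{p_1}g,\qquad\Gamma(f)=\Gamma(f,f).$$
Then $\mathcal L\phi(f)=\phi'(f)\mathcal Lf+\phi''(f)\Gamma(f)$ and $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+2\Gamma(f,g)$.

We have $\mathcal LH=\gamma(\hat T-p_0^2)$ and $\Gamma(H)\le CH$. Hence, for $s\ge0$ and every stopping time $\sigma$,
$$\mathcal LH^s\le C_sH^{s-1},\qquad \mathbf E_xH(X_{t\wedge\sigma})^s\le C_s(H(x)+t)^s.\tag{1.5}$$

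## 2 Heuristic derivation of the constants

Nothing in this section is used in the proofs.

For $k>1$, a large energy is typically stored in the undamped oscillator. Averaging over its fast rotation, as in [HM09, Hai09], suggests that $H$ evolves with the generator
$$Dh\,\partial_h^2+(\gamma T_\infty-bh^\kappa)\,\partial_h .$$
For $k=2$ this is a squared Bessel process. At the critical temperature its dimension is zero, so return times are finite with infinite mean. An error $o(1)$ in the drift could change this conclusion. We therefore need errors that decay like a power of $H$.

For $1<k<2$, put $u=\beta H^\kappa$. For $k<1$, the slow variable is the centre of mass $Q$, and we put $u=2V_1(Q)/\hat T$. In both cases the leading part of the generator is
$$au^{-m}(\partial_u^2-\partial_u),$$
whose invariant density is roughly $e^{-u}$. When $k<1$, energy can also be stored in the internal motion of the pair. That motion is nearly Gaussian with covariance $\Sigma$, and it dominates the tail because $T_\star\ge\hat T$.

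The distance $d_x(t)$ should be comparable to the probability that a stationary trajectory avoids a compact set for a time $t$. The least action of such an excursion is $It^{1/(1+m)}$. Comparing the tails of $\mathcal P_t(x,\cdot)$ and $\mu_\star$ would miss this constant. For $m=1$, for example, the logarithmic tails separate only beyond $u=\sqrt{2at}$, whereas $I\sqrt t=\sqrt{2at/3}$. We use a renewal equation instead.

## 3 Test functions and renewal techniques

We use two standard Lyapunov facts [MT93]. Let $W$ be a test function that is bounded below.

- **(L1)** If $\mathcal LW\le-c$ outside a compact set, an invariant probability measure exists.
- **(L2)** If $\mathcal LW\le h-f$ with $f,h\ge0$, then $\int f\,d\mu\le\int h\,d\mu$ for every invariant probability measure $\mu$.

The second follows by applying Itô's formula to bounded concave truncations of $W$.

### 3.1 Local bounds

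For smooth coefficients, bounds of the following kind go back to Bony [Bon69]. We give a proof because $V_1$ is only $C^2$.

**Lemma 3.1.** *For every compact $K$ there are $c,C>0$ such that, for $x,y\in K$ and $t\in[1,3]$,*
$$\mathcal P_t(x,\cdot)\ge c\,\mathrm{Leb}|_K,\qquad \mathcal P_1(x,\cdot)\le C\,\mathcal P_2(y,\cdot).$$

*Proof.* Compare $X$ with the Gaussian process obtained by removing all forces and the friction. The stochastic integrals in the Girsanov density have the forms $\int F(q)\,dp_i$ with $F\in C^1$, and $\int p_0\,dp_0$. Integration by parts shows that they are bounded on paths that stay in a given ball up to time $3$. The two kernels killed outside that ball are therefore comparable for $t\le3$.

For a large ball, Gaussian bridges of duration $t\in[1,3]$ between points of $K$ stay in it with probability at least $1/2$. This gives the first bound. The comparison also shows that the killed kernel of $X$ has density at most $Ct^{-4}$.

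Let $f\ge0$ be bounded, and let $K$ lie in the ball of radius $R$. Put $\delta_j=\eta4^{-j}$ and
$$M_j=\sup\Big\{\mathcal P_tf(z):\ 1-\sum_{i<j}\delta_i\le t\le1,\ |z|\le R+1-2^{-j}\Big\}.$$
Stop the process at time $\delta_j$, or earlier if it has moved by $2^{-j-1}$. The latter happens with probability at most $C4^j\delta_j$, which is at most $4^{-5}$ for small $\eta$. Hence
$$M_j\le C4^{4j}\sup_{s\le1}\int_{|z|\le R+1}\mathcal P_sf(z)\,dz+4^{-5}M_{j+1}.$$
By the first bound, the supremum is at most $C\mathcal P_2f(y)$. Iterating gives $M_0\le C\mathcal P_2f(y)$. ∎

In particular, an invariant probability measure is unique and has full support. If some compact set is almost surely reached from every point, then $X$ is Harris recurrent.

### 3.2 From return times to convergence speeds

Assume here that $\mu_\star$ exists. Call a function $\mathcal W\ge1$ *admissible* if $\mathcal W$ and $\mathcal P_3\mathcal W$ are locally bounded.

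**Proposition 3.2.** *Let $K\supset K_0$ be compact, let $\mathcal W$ be admissible, and let $\zeta,c_0>0$. Suppose that*
$$\mathbf P_x(\tau_K>t)\le\mathcal W(x)t^{-1-\zeta},\qquad \mathbf P_{\mu_\star}(\tau_K>t)\sim c_0t^{-\zeta}.$$
*Then $d_x(t)\sim c_0t^{-\zeta}$, locally uniformly in $x$.*

**Proposition 3.3.** *Let $\vartheta\in(0,1)$ and $I>0$. Suppose that $\mathbf P_{\mu_\star}(\tau_{K_0}>t)\ge e^{-(I+o(1))t^\vartheta}$. Suppose also that for each $c<I$ there are a compact $K$ and an admissible $\mathcal W_c$ with*
$$\mathbf P_x(\tau_K>t)\le\mathcal W_c(x)e^{-ct^\vartheta}.$$
*Then $d_x(t)\le C\mathcal W_c(x)e^{-c't^\vartheta}$ whenever $c'<c<I$, and $\log d_x(t)\sim-It^\vartheta$ for every $x$.*

Proposition 3.2 is a form of the second-order renewal theorem; compare [Gou04]. The upper bound in Proposition 3.3 is of the type proved in [TT94]. The main point is its lower bound, which holds at all times with no loss in the constant.

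Both proofs use Nummelin's splitting [Num78]. Since $d_x$ is non-increasing, it suffices to consider integer times.

Let $\mu_0$ be normalised Lebesgue measure on $K_0$, so that $\mathcal P_1(x,\cdot)\ge\varepsilon_0\mathbf 1_{K_0}(x)\mu_0$. Given the path, *mark* each integer $n\ge1$ independently with probability
$$\frac{d\big(\varepsilon_0\mathbf 1_{K_0}(X_{n-1})\mu_0\big)}{d\mathcal P_1(X_{n-1},\cdot)}(X_n).$$
At a marked time the process restarts with law $\mu_0$. Let $\mathsf T$ be the first marked time. Then $\mathsf T>\tau_{K_0}$.

**Lemma 3.4.** *Suppose that $\mathbf P_x(\tau_K>t)\le\mathcal W(x)\psi(t)$, with $K$ compact and $\mathcal W$ admissible.*

1. *If $\psi(t)=t^{-s}$, then $\mathbf P(\mathsf T-\tau_K>t\mid\mathcal F_{\tau_K})\le Ct^{-s}$.*
2. *If $\psi(t)=e^{-ct^\vartheta}$ and $c'<c$, then $\mathbf E_xe^{c'\mathsf T^\vartheta}\le C\mathcal W(x)$.*

*Proof.* Let $\tau_0=\tau_K$, and let $\tau_{i+1}$ be the first visit to $K$ after time $\tau_i+3$. Given $\mathcal F_{\tau_i}$, the increment $L_i=\tau_{i+1}-\tau_i$ has tail at most $C\psi$. Call trial $i$ successful if $\lceil\tau_i\rceil+2$ is marked. This event is $\mathcal F_{\tau_{i+1}}$-measurable. By Lemma 3.1 its conditional probability given $\mathcal F_{\tau_i}$ is at least some $p>0$.

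If $\mathsf T-\tau_K>t$, there is an $i$ such that all earlier trials fail and $L_i>t/(2(i+1)^2)$. Summing $C(1-p)^i(i+1)^{2s}t^{-s}$ proves the first claim.

For the second, let $\varphi(t)=\min(\eta t,c't^\vartheta)$, which is subadditive. For small $\eta$ we have $\mathbf E[e^{\varphi(L_i)}\mid\mathcal F_{\tau_i}]\le1+p/2$. The same expectation restricted to failure is then at most $1-p/2$. Sum over the index of the first success, and use $\mathbf E_xe^{c'\tau_K^\vartheta}\le C\mathcal W(x)$. ∎

Define
$$\rho_n=\mathbf P_{\mu_0}(X_n\in\cdot\,,\mathsf T>n),\qquad r_n=\mathbf P_{\mu_0}(\mathsf T>n),\qquad S_n=\mathbf P_{\mu_\star}(\mathsf T>n).$$
Put $\pi=\varepsilon_0\mu_\star(K_0)$, $e_0=0$, and $e_n=\mathbf P_x(n\text{ is marked})-\pi$ for $n\ge1$. Then $|e_n|\le d_x(n-1)$.

Decomposing at the last marked time gives $\mu_\star=\pi\sum_j\rho_j$, $S_n=\pi\sum_{j\ge n}r_j$, and
$$\mu_\star-\mathcal P_n(x,\cdot)=\mathbf P_{\mu_\star}(X_n\in\cdot\,,\mathsf T>n)-\mathbf P_x(X_n\in\cdot\,,\mathsf T>n)-\sum_{j=1}^ne_j\rho_{n-j}.\tag{3.1}$$
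Taking total masses,
$$(e*r)_n=S_n-\mathbf P_x(\mathsf T>n).\tag{3.2}$$

The function $r(z)=\sum r_nz^n=(1-\mathbf E_{\mu_0}z^{\mathsf T})/(1-z)$ has no zero in the closed unit disc, because $\mathbf P_{\mu_0}(\mathsf T=1)>0$ and $r(1)=1/\pi$. By Wiener's lemma, the Taylor coefficients $\check r_n$ of $1/r$ are absolutely summable. Their sum is $\pi$.

*Proof of Proposition 3.2.* By Lemma 3.4, both $r_n$ and $\mathbf P_x(\mathsf T>n)$ are $O(n^{-1-\zeta})$, and $S_n\sim c_0n^{-\zeta}$.

Differentiating $1/r$ gives $n\check r_n=-\sum_jjr_j(\check r*\check r)_{n-j}$. Put $M_n=\max_{j\le n}(1+j)^{1+\zeta}|\check r_j|$ and split the sum at $n/2$. Since $\sum_{j\le n}jr_j=o(n)$, we get $(1+n)^{1+\zeta}|\check r_n|\le C+o(1)M_n$. Hence $\check r_n=O(n^{-1-\zeta})$.

Convolve (3.2) with $\check r$, split at $n/2$ again, and use dominated convergence. This gives $e_n\sim\pi S_n$. The same argument gives $\sum_je_j\rho_{n-j}=S_n\mu_\star+o(S_n)$ in total variation. Therefore
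$$\mu_\star-\mathcal P_n(x,\cdot)=S_n\big(\mathbf P_{\mu_\star}(X_n\in\cdot\mid\mathsf T>n)-\mu_\star\big)+o(S_n).$$
For every compact $K'$, Lemma 3.1 gives
$$\mathbf P_{\mu_\star}(X_n\in K',\mathsf T>n)\le C(S_n-S_{n+2})=o(S_n).$$
The two probability measures in parentheses are thus asymptotically singular, and $d_x(n)\sim S_n$. All estimates are locally uniform in $x$. ∎

*Proof of Proposition 3.3.* By Lemma 3.4, $r_n$ and $S_n$ are $O(e^{-cn^\vartheta})$ for every $c<I$. Fix such a $c$ and put $s=cn^{\vartheta-1}$. Then $s\to0$, and $sj\le cj^\vartheta$ for $j\le n$.

By dominated convergence, $\sum_{j\le n}r_j(e^sz)^j\to r(z)$ uniformly on the unit disc. Cauchy's estimate for the reciprocal of this polynomial gives $|\check r_n|\le Ce^{-sn}=Ce^{-cn^\vartheta}$. The upper bound on $d_x$ now follows from (3.2), (3.1) and the subadditivity of $n\mapsto n^\vartheta$.

For the lower bound, fix $x$. The second bound of Lemma 3.1 gives
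$$\mathbf P_x(\mathsf T>i)\le C\,\mathbf P_{\mu_0}\big(\text{no mark in }(2,i+1]\big)\le3Cr_{i-1}.$$
Put $a_j=|e_j|+3C\mathbf 1_{j=1}$. By the upper bound, $\sum_{j\le n}a_je^{sj}$ is bounded uniformly in $n$. Since $|e_j|\le d_x(n)$ for $j>n$, (3.2) yields
$$S_i\le\sum_{j=1}^{n\wedge i}a_jr_{i-j}+d_x(n)/\pi\qquad(i\ge1).\tag{3.3}$$

Let $N=\lceil(1+\eta)n\rceil$ and $Z=\sum_{i\le N}e^{si}S_i$. Since $\pi r_i=S_i-S_{i+1}$, summation by parts gives $\pi\sum_{i\le N}e^{si}r_i\le1+sZ$. Multiplying (3.3) by $e^{si}$ and summing, we find
$$Z\le C(1+sZ)+CNe^{sN}d_x(n).$$
For large $n$ the term $CsZ$ can be absorbed. Since $Z\ge e^{sN}S_N$, it follows that
$$CN\,d_x(n)\ge S_N-Ce^{-sN}\ge e^{-(I+o(1))(1+\eta)^\vartheta n^\vartheta}-Ce^{-c(1+\eta)n^\vartheta}.$$
Choose $c<I$ with $c(1+\eta)>I(1+\eta)^\vartheta$, so that the first term dominates. Then let $\eta\to0$. ∎

### 3.3 Exponential test functions

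The following assumption makes the reduced generator of Section 2 precise. The function $g$ controls the fast variables, and $\Xi$ removes the oscillations of $\Gamma(u)$.

**Assumption A.** There are $a>0$, $m\in\mathbb R$ and test functions $u>0$, $g\ge0$ and $\Xi$ such that, with $v=au^{-m}$,
$$u\to\infty,\qquad \Xi=o(u),\qquad g=O(u),\qquad\liminf g/u=0,$$
$$\mathcal Lu=-v+o(v)+O(g),\qquad\Gamma(u)+\mathcal L\Xi=v+o(v)+O(g),\qquad\mathcal Lg\le-cg+o(v),$$
$$\Gamma(u)=O(v+g),\qquad\Gamma(\Xi)+\Gamma(g)=o(v+g).$$

**Theorem 3.5.** *Under Assumption A, $\mu_\star$ exists and $\mu_\star(u>N)=e^{-N+o(N)}$. If $m>0$, put $\vartheta=1/(1+m)$ and define $I$ by (1.4). Then $\log d_x(t)\sim-It^\vartheta$ for every $x$, and for every $c<I$ there is $C$ such that $d_x(t)\le Ce^{Cu(x)-ct^\vartheta}$.*

For a smooth function $\phi$, write
$$F^\pm_\phi=\phi(u)+\phi'(u)^2\,\Xi\pm\Lambda g .$$

**Lemma 3.6.** *For every $L$ there is $\Lambda\ge2$ with the following property. For every $\varepsilon>0$ there is $R$ such that $F=F_\phi^\pm$ satisfies*
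$$\pm\big(e^{-F}\mathcal Le^F-v\,(\phi'^2-\phi')\big)\le\varepsilon v$$
*at all points where $u\ge R$ and $|u^{j-1}\phi^{(j)}(u)|\le L$ for $j=1,2,3$.*

*Proof.* Uniformly in such $\phi$, the chain rule gives
$$\mathcal LF=\phi'\mathcal Lu+\phi'^2\mathcal L\Xi\pm\Lambda\mathcal Lg+o(v+g),\qquad\Gamma(F)=\phi'^2\Gamma(u)+o(v+g).$$
The left side of the claim is therefore at most $(C_L-c\Lambda)g+o(v+g)$. Take $\Lambda$ large. ∎

*Proof of Theorem 3.5.*

**Step 1: upper bound on the tail.** Take $\phi(u)=(1-\varepsilon)u$ and $F=F_\phi^+$. Outside a compact set, $\mathcal Le^F\le-cve^F$ and $F\ge(1-2\varepsilon)u$. By (L1) and (L2), $\mu_\star$ exists and integrates $e^{\xi u}$ for all $\xi<1$.

**Step 2: lower bound on the tail.** Take $\phi(u)=(1+\varepsilon)u$, $F=F_\phi^-$ and $W=e^F$. The function $F$ is unbounded above. For a large $n_0$, we have $\mathcal LW>0$ on $\{F\ge n_0\}$.

For $n>n_0+2$, choose a non-decreasing $C^2$ function $\chi$ with these properties:

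- it vanishes below $e^{n_0}$ and is constant above $2e^n$;
- it is convex below $e^n$, with slope one on $[e^{n_0+1},e^n]$;
- $\chi''\ge-2e^{-n}$.

Applying (L2) to $-\chi(W)$ gives
$$0<\int_{\{n_0+1\le F\le n_0+2\}}\mathcal LW\,d\mu_\star\le8e^n\int_{\{F\ge n\}}\Gamma(F)\,d\mu_\star .$$
By Step 1, $\Gamma(F)$ has moments of all orders. Hölder's inequality thus gives $\mu_\star(F\ge n)\ge e^{-n-o(n)}$.

Outside a compact set, $F\le(1+2\varepsilon)(u-g)$. Letting $\varepsilon\to0$ and using Step 1 again, we obtain
$$\mu_\star\big(N\le u-g\le u\le(1+\varepsilon')N\big)=e^{-N+o(N)}\quad\text{for every }\varepsilon'>0.\tag{3.4}$$

From now on, $m>0$ and $t=N^{1+m}$.

**Step 3: upper bound on return times.** Fix $\theta\in(0,1)$. For $h>0$, define $\phi_\uparrow$ and $\phi_\downarrow$ on $[0,h]$ by $\phi_{\uparrow}(0)=\phi_\downarrow(0)=0$ and
$$\phi_\uparrow'(u)=\tfrac12+\tfrac\theta2\sqrt{1-\theta(u/h)^m},\qquad\phi_\downarrow'=1-\phi_\uparrow' .$$
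Both satisfy
$$v(\phi'^2-\phi')=-\tfrac14(1-\theta^2)v-\lambda,\qquad\lambda=\tfrac14\theta^3ah^{-m}.$$
Write $F_\uparrow,F_\downarrow$ for the corresponding functions $F_\phi^+$, with the same $\Lambda$.

Fix a small $\varepsilon>0$. Choose $R$, independently of $h$, so that Lemma 3.6 applies and $|\Xi|\le\varepsilon u$ on $\{u\ge R\}$. Then $e^{\lambda s+F_\uparrow(X_s)}$ and $e^{\lambda s+F_\downarrow(X_s)}$ are supermartingales up to the exit time $\sigma$ of $u$ from $(R,h)$.

Let $\tau$ be the hitting time of $\{u\le R\}$, and let $u^*=\sup_{s\le\tau}u(X_s)$. The first supermartingale gives
$$\mathbf P_x(\tau>t,\ u^*<h)\le e^{Cu(x)-\lambda t+\varepsilon h}.\tag{3.5}$$

Suppose that $u(x)\le\theta h$, and let $\sigma'$ be the hitting time of $\{u=\theta h\}$. On that level set,
$$F_\uparrow-F_\downarrow\ge\theta h\int_0^\theta\sqrt{1-\theta s^m}\,ds-\varepsilon h\ge(\theta^2J-\varepsilon)h .$$
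Use $F_\uparrow$ before $\sigma'$ and $F_\downarrow$ after it. Since $F_\downarrow\ge-\varepsilon h$, this gives
$$\mathbf E_x[e^{\lambda\sigma};\sigma'<\sigma]\le e^{Cu(x)-(\theta^2J-2\varepsilon)h}.$$
For small $\varepsilon$, we conclude from (1.4) that
$$\mathbf P_x(\tau>t,\ \theta h\le u^*<h)\le e^{Cu(x)-\lambda t-\theta^3Jh}\le e^{Cu(x)-\theta^3IN}.\tag{3.6}$$
If $u(x)>\theta h$, then (3.6) follows from (3.5) after increasing $C$.

Finally, the choice $\phi(u)=u/2$ gives $\mathbf P_x(u^*\ge h)\le e^{Cu(x)-h/4}$. Use this with $h=4IN$, and use (3.5) with $h$ a small multiple of $N$. The remaining values of $u^*$ are covered by a bounded number of intervals $[\theta h,h)$. Hence
$$\mathbf P_x(\tau>t)\le Ce^{Cu(x)-\theta^3IN}.$$
The function $e^{Cu}$ is admissible. Indeed $v$ is bounded, so $F=F_\phi^+$ with $\phi(u)=(C+1)u$ satisfies $\mathcal Le^F\le C'e^F$ everywhere.

**Step 4: lower bound on return times.** Put
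$$\mathsf L(r,y)=\sup_\xi\big(\xi y-ar^{-m}(\xi^2-\xi)\big)=\frac{(y+ar^{-m})^2}{4ar^{-m}}.$$
Let $r_*=(ma/4J)^{1/(1+m)}$ be the minimiser in (1.4). Let $z$ move from $0$ to $r_*$ and back, with speed $|\dot z|=az^{-m}\sqrt{1-(z/r_*)^m}$. The duration of this path is
$$\frac{2r_*^{1+m}}a\int_0^1\frac{s^m\,ds}{\sqrt{1-s^m}}=\frac{4Jr_*^{1+m}}{ma}=1 .$$
Along it, $\mathsf L(z,\dot z)=\frac a4r_*^{-m}+\frac12|\dot z|\sqrt{1-(z/r_*)^m}+\frac12\dot z$. Thus $\int_0^1\mathsf L(z,\dot z)\,ds=I$.

Remove a time $\eta$ from each end, and shift the time origin. We obtain a positive $C^1$ path on $[0,1-2\eta]$, still denoted by $z$, with action at most $I$.

Fix $\varepsilon\in(0,\frac12)$. Choose $\delta<\frac12\min z$ so that $|\mathsf L(r,\dot z)-\mathsf L(z,\dot z)|\le\varepsilon/2$ whenever $|r-z|\le\delta$. For the time $t'=sN^{1+m}$, set
$$\phi(t',u)=-N\frac{I+2}{\delta^2}\Big(\frac uN-z(s)\Big)^2+N\int_0^s\big(\mathsf L(z,\dot z)+\varepsilon\big).$$
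In the tube $|u/N-z(s)|\le\delta$, the definition of $\mathsf L$ gives
$$N^m\big(\partial_{t'}\phi+v(\phi'^2-\phi')\big)\ge\mathsf L(z,\dot z)+\varepsilon-\mathsf L(u/N,\dot z)\ge\varepsilon/2 .$$
The time derivative of $\phi'^2\Xi$ is $o(N^{-m})$. By Lemma 3.6, for large $N$, the process $\exp F_\phi^-(t',X_{t'})$ is a bounded submartingale until it leaves the tube.

Suppose that $z(0)N\le u-g\le u\le(1+\varepsilon')z(0)N$ at the point $x$. If $\varepsilon'$ is small and $N$ large, then $F_\phi^-(0,x)\ge-\varepsilon N$. Optional stopping gives
$$e^{-\varepsilon N}\le e^{N(I+\varepsilon+o(1))}\big(\mathbf P_x(X\text{ stays in the tube})+e^{-N(I+2)}\big).$$
Together with (3.4), this shows that
$$\mathbf P_{\mu_\star}\big(\tau_{K_0}>(1-2\eta)t\big)\ge e^{-N(z(0)+I+2\varepsilon+o(1))}.$$
Let $\varepsilon,\eta\to0$ here and $\theta\to1$ in Step 3. Proposition 3.3 completes the proof. ∎

## 4 Recurrence and non-existence of an invariant probability measure

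### 4.1 The free oscillator

This subsection applies to all $k>1$. The use of these correctors comes from [HM09, Hai09].

Let $\mathcal L_0=P\partial_Q-\mathsf f(Q)\partial_P$ and $\nu=\frac12-\frac1{2k}$. A function on $\mathbb R^2\setminus\{0\}$ has *degree* $d$ if $f(\lambda^{1/2}P,\lambda^{1/2k}Q)=\lambda^df(P,Q)$. The period of the free motion has degree $-\nu$. A function is *centred* if it has mean zero on every orbit.

Let $f$ be centred, of degree $d$, smooth off $\{Q=0\}$, and continuous together with all its $P$-derivatives. Integration along orbits gives a unique centred solution of $\mathcal L_0F=f$, and it has degree $d-\nu$. This solution has the same regularity and is moreover $C^1$. Indeed, the flow is smooth off $\{Q=0\}$, and near that axis
$$F=c_\pm H_f^{d-\nu}+\int_0^Q\frac{f(P_s,s)}{P_s}\,ds,\qquad P_s=\pm\sqrt{2H_f-|s|^{2k}/k}.$$

Define centred functions by
$$\mathcal L_0\Phi=Q,\qquad\mathcal L_0\Psi=\Phi,\qquad\mathcal L_0\Psi_2=\Psi,\qquad\mathcal L_0\Theta=\Phi^2-C_kH_f^\kappa .$$
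Their degrees are $\frac12-2\nu=\frac\kappa2$, $\frac12-3\nu$, $\frac12-4\nu$ and $\kappa-\nu$. The function $\Phi$ is odd under $(P,Q)\mapsto(-P,-Q)$.

Functions of $(P,Q)$ are henceforth evaluated at $(p_1,q_1)$. With $E_1=1+H_f$, we have $|R_1'(q_1)|\le CE_1^{2\nu}$ and
$$\mathcal Lf=\mathcal L_0f+\big(\alpha q_0-\alpha q_1-R_1'(q_1)\big)\partial_Pf+\gamma T_\infty\partial_P^2f.\tag{4.1}$$

Put $\Xi_0=-\gamma T_\infty p_1q_1/(k+1)$. Since $\mathcal L_0(PQ)=(k+1)P^2-2kH_f$,
$$\Gamma(H)+\mathcal L\Xi_0=DH+O\big(p_0^2+|q_0|^{2k}+H^{1-\delta}\big).\tag{4.2}$$
Also $\Xi_0=O(H^{1-\nu})$ and $\nabla_p\Xi_0=O(H^{1/2-\nu})$.

### 4.2 Averaging with a power error

Let $k\ge2$, so that $\nu\in[\frac14,\frac12)$. For $k>2$, put $\zeta=-(k+1)/2k$. In all cases,
$$\zeta>-\tfrac34,\qquad -D\zeta=\gamma T_\infty-b\,\mathbf 1_{k=2}.$$
For a smooth function $f$ on $[1,\infty)$, set
$$\bar{\mathcal L}f=D(hf''-\zeta f'),\qquad|f|_h=\max_{1\le j\le4}h^{j-1}|f^{(j)}(h)| .$$

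**Proposition 4.1.** *There are test functions $B$ and $G\ge1$, with $G\asymp1+p_0^2+|q_0|^{2k}$, and $\delta\in(0,\frac14)$ such that the following holds for all large $M$. The function $F_f=f(H)+f'(H)B+f''(H)\Xi_0$ satisfies*
$$|F_f-f(H)|\le CG|f|_H,\qquad|\mathcal LF_f-\bar{\mathcal L}f(H)|\le CG^MH^{-\delta}|f|_H.\tag{4.3}$$
*Moreover,*
$$\mathcal L(G^MH^s)\le-G^MH^s+CH^s\qquad(|s|\le|\zeta|+2).\tag{4.4}$$

*Proof.* The term $R_1'\partial_P\Phi$ in $\mathcal L\Phi$ is bounded but need not decay, so we first remove it.

Let $\tilde R$ be the convolution of $R_1'$ with a fixed even mollifier. It is odd, and
$$|\tilde R-R_1'|+|\tilde R'|+|\tilde R''|\le C(1+|Q|)^{2k-3}.$$
For an odd function $f$, the equation $\mathcal L_0F=f$ is solved by $-\frac12$ times the integral of $f$ over the next half period. The free flow is $C^3$ when $k\ge2$, so this formula shows that $\Phi\in C^3$.

Use the same formula to solve $\mathcal L_0\Upsilon=\tilde R(Q)\partial_P\Phi$. In coordinates rescaled to energy one, the right side has $C^1$ norm $O(1)$ and $C^2$ norm $O(E_1^{1/2k})$. Hence, at large $E_1$,
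$$|\Upsilon|\le CE_1^{-\nu},\qquad|\partial_P\Upsilon|+|\partial_P^2\Upsilon|\le CE_1^{-\nu-1/2}.$$

Multiply all correctors by a smooth function of $H_f$ that vanishes near $0$ and equals one on $[1,\infty)$. Set $\tilde p=p_0-\alpha(\Phi+\Upsilon)$. Then $\tilde p-p_0$ is bounded, and (4.1) gives
$$|\mathcal L\tilde p+U'(q_0)+\gamma p_0|\le C(1+|q_0|)E_1^{-\delta},\qquad|\Gamma(\tilde p)-\gamma T|\le CE_1^{-\delta}.$$

Put $H_0=\tilde p^2/2+U(q_0)$ and $G=H_0+\frac\gamma2\tilde pq_0+C_0$, with $C_0$ large. Then
$$\mathcal LG=-\tfrac\gamma2\big(\tilde p^2+|q_0|^{2k}\big)+O(G^{1-\delta}),\qquad\Gamma(G)\le CG.$$
For the stated values of $s$ we have $\mathcal LH^s\le C_1H^s$. It follows that
$$\mathcal L(G^MH^s)\le H^s\big((C_1-cM)G^M+C_MG^{M-1/2}\big),$$
which proves (4.4).

Write $\approx$ for equality up to $O(G^MH^{-\delta})$ for some $M$ and $\delta>0$. Since $H\le CGE_1$, every term $O(G^ME_1^{-\delta})$ is such an error. We obtain
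$$\mathcal L(H-H_0)\approx\gamma T_\infty-(p_0-\tilde p)\big(\gamma p_0+U'(q_0)\big)\approx\gamma T_\infty-\gamma\alpha^2\Phi^2-\alpha\Phi\big(\gamma\tilde p+U'(q_0)\big).$$
By (4.1), $\mathcal L\Psi\approx\Phi$ and $\mathcal L\Theta\approx\Phi^2-C_2\mathbf 1_{k=2}$. Both $\Psi$ and $\Theta$ have negative degree. Therefore
$$B=-H_0+\alpha\Psi\big(\gamma\tilde p+U'(q_0)\big)+\gamma\alpha^2\Theta$$
satisfies $\mathcal L(H+B)\approx-D\zeta$ and $|B|+|\nabla_pB|\le CG$.

The first bound in (4.3) is now immediate. Since $|\mathcal LH|\le CG$, the chain rule gives
$$\mathcal LF_f=f'\,\mathcal L(H+B)+f''\big(\Gamma(H)+\mathcal L\Xi_0\big)+O\big(G^2H^{-1/2}|f|_H\big).$$
The second bound follows from (4.2). ∎

Fix such an $M\ge2$. Suppose that $f(h)\sim h^{s+1}$ and $|f|_h\le Ch^s$, with $-1<s\le\zeta$. Put
$$W_f^\pm=F_f\pm\Lambda G^MH^{s-\delta},$$
with $\Lambda$ large. By (4.3) and (4.4), outside a compact set,
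$$\pm\big(\mathcal LW_f^\pm-\bar{\mathcal L}f(H)\big)\le CH^{s-\delta},\tag{4.5}$$
$$\tfrac12H^{s+1}\le W_f^+\le C(H^{s+1}+G^MH^s),\qquad W_f^-\le CH^{s+1}.\tag{4.6}$$
Also, $W_f^-\to\infty$ along $\{p_0=q_0=0\}$.

We have $\bar{\mathcal L}h^{s+1}=D(s+1)(s-\zeta)h^s$. Let $W^\pm$ denote $W_f^\pm$ for $f=h^{\zeta+1}\pm h^{\zeta+1-\delta/2}$. Then (4.5) gives
$$\mathcal LW^+<0<\mathcal LW^-\quad\text{outside a compact set.}\tag{4.7}$$

### 4.3 Null recurrence

The next lemma is in the spirit of Wonham's criterion [Won66]. It will also show that $c_\star>0$.

**Lemma 4.2.** *No invariant probability measure $\mu$ satisfies $\int_{\{H\le E\}}H^{\zeta+1}d\mu=o(E)$.*

*Proof.* Suppose that one does. Start $X$ from $\mu(\cdot\mid K_0)$, so that the law of $X_s$ is at most $C\mu$ for all $s$. Put $Z(t)=\sup_{s\le t}\mathbf EH(X_s)^{\zeta+1}$, which is finite by (1.5).

Let $\chi\ge0$ be smooth and convex, zero up to a large constant, and eventually of slope one. By (4.7), $\mathcal L\chi(W^-)$ is non-negative everywhere and bounded below by a positive constant on some ball. By tightness and Lemma 3.1, $X_s$ lies in that ball with probability bounded below for $s\ge1$. Dynkin's formula, justified by (1.5) and (4.6), gives $Z(t)\ge c(t-1)$.

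On the other hand, (1.5) gives $\mathbf EH(X_s)^{\zeta+2}\le C+CtZ(t)$ for $s\le t$. Splitting at the level $H=Lt$, we get
$$Z(t)\le C\int_{\{H\le Lt\}}H^{\zeta+1}d\mu+\frac{C+CtZ(t)}{Lt}.$$
For a large fixed $L$ this forces $Z(t)=o(t)$, a contradiction. ∎

By (4.6) and (4.7), a large compact set is almost surely reached from every point. So $X$ is Harris recurrent for all $k\ge2$.

If $\zeta\le0$, every probability measure satisfies the condition of Lemma 4.2, by dominated convergence. Hence none is invariant. This proves the first assertion of Theorem 1.1, including the critical case $\zeta=0$.

## 5 Tails of the invariant measure

### 5.1 The case $k=2$

Let $\zeta>0$. For $0\le s<\zeta$ and $f=h^{s+1}$, (4.5) gives $\mathcal LW_f^+\le-cH^s$ outside a compact set. By (L1), (L2) and (4.4), $\mu_\star$ exists and
$$\int G^{M'}H^s\,d\mu_\star<\infty\qquad\text{for all }M'\text{ and all }s<\zeta.\tag{5.1}$$

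For complex $s$, write
$$\mathcal LF_{h^{s+1}}=D(s+1)(s-\zeta)H^s+\mathcal R_s .$$
The remainder $\mathcal R_s(x)$ is entire in $s$. By (4.3) and (5.1), $\int\mathcal R_s\,d\mu_\star$ is analytic for $\operatorname{Re}s<\zeta+\delta$.

If $f$ has bounded support, then $\int\mathcal LF_f\,d\mu_\star=0$. Apply this to $h^{s+1}$ multiplied by a smooth cutoff at scale $E$, and let $E\to\infty$. For $0<\operatorname{Re}s<\zeta$, dominated convergence gives
$$\int H^sd\mu_\star=\frac{\int\mathcal R_s\,d\mu_\star}{D(s+1)(\zeta-s)}.\tag{5.2}$$

We now use the Wiener–Ikehara theorem [Kor04]. It states the following. Let $A$ be non-decreasing on $[0,\infty)$, and let $\int e^{-zy}dA(y)$ converge for $\operatorname{Re}z>1$. If its difference with $c_1/(z-1)$ extends continuously to $\operatorname{Re}z\ge1$, then $e^{-y}A(y)\to c_1$.

By (5.2) with $s=\zeta+1-z$, the theorem applies to $A(y)=\int_{\{H\le e^y\}}H^{\zeta+1}d\mu_\star$. Lemma 4.2 shows that $c_1>0$. Integration by parts now gives
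$$\mu_\star(H>E)\sim c_\star E^{-\zeta},\qquad c_\star=c_1/\zeta.\tag{5.3}$$

### 5.2 The upper bound for $1<k<2$

Now $\nu\in(0,\frac14)$. Put
$$\mathcal E=p_0^2+|q_0|^{2k}+H^\kappa,\qquad\ell=H^{\frac12-3\nu}.$$
We have $\ell^{2k}=H^{3-2k}$ and $3-2k<\kappa$. Hence $\ell=o(\mathcal E^{1/2k})$.

Let $\chi=\psi(H_f/H)$, where $\psi$ is smooth, vanishes below $\frac14$ and equals one above $\frac12$. Where $\chi$ is not locally equal to one, $\mathcal E\asymp H$. Moreover $\mathcal L\chi=O(1)$ and $\nabla_p\chi=O(H^{-1/2})$. If $f$ is a corrector of degree $d$, (4.1) therefore gives
$$\chi f=O(H^d),\quad\nabla_p(\chi f)=O(H^{d-\frac12}),\quad\mathcal L(\chi f)=\chi\mathcal L_0f+o(H^d)+O(H^{d-1}\mathcal E).\tag{5.4}$$

In this subsection and the next, $\Phi,\Psi,\Psi_2,\Theta$ denote the correctors multiplied by $\chi$. Put $\tilde p=p_0-\alpha\Phi$, so that $\mathcal E\asymp\tilde p^2+|q_0|^{2k}+H^\kappa$. From (5.4),
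$$
\begin{gathered}
\mathcal L\tilde p=-\mathsf f(q_0)-\gamma p_0+o(\mathcal E^{1/2}),\qquad\mathcal L\Psi=\Phi+O(\ell),\\
\mathcal L\Theta=\Phi^2-C_kH^\kappa+o(\mathcal E).
\end{gathered}\tag{5.5}
$$
Since $\Psi=O(\ell)$, it follows that $\mathcal L(\tilde p\Psi)=\tilde p\Phi+o(\mathcal E)$. The function
$$V=H+2\gamma\alpha\,\tilde p\Psi+\gamma\alpha^2\Theta$$
thus satisfies
$$V\sim H,\qquad\Gamma(V)=\Gamma(H)+o(H),\qquad\mathcal LV=-\gamma\tilde p^2-bH^\kappa+o(\mathcal E).$$

Let $u$ be a positive test function equal to $\beta V^\kappa$ outside a compact set, and let $\Xi=\beta^2\kappa^2H^{2\kappa-2}\Xi_0$. With $a$ and $m$ from (1.3), we have $v=au^{-m}\sim(b^2/D)H^{2\kappa-1}$. Using $\beta\kappa D=b$ and (4.2), we find
$$\mathcal Lu=-v-\gamma\beta\kappa H^{\kappa-1}\tilde p^2+o(H^{\kappa-1}\mathcal E),\qquad\Gamma(u)+\mathcal L\Xi=v+o(H^{\kappa-1}\mathcal E).\tag{5.6}$$
Also $\Gamma(u)=O(v)$, $\Gamma(\Xi)=o(v)$ and $\Xi=o(u)$.

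For $\xi\in(0,1)$, take
$$F=\xi u+\xi^2\Xi+\theta H^{\kappa-1}\tilde pq_0 .$$
Then $F\sim\xi u$ and $\Gamma(F)=\xi^2\Gamma(u)+o(v)$. By (5.5),
$$\mathcal L(\tilde pq_0)\le2\tilde p^2+CH^\kappa-|q_0|^{2k}+o(\mathcal E).$$
Consequently
$$e^{-F}\mathcal Le^F\le(\xi^2-\xi+C\theta)v-H^{\kappa-1}\big((\xi\gamma\beta\kappa-2\theta)\tilde p^2+\theta|q_0|^{2k}\big)+o(H^{\kappa-1}\mathcal E).$$
For small $\theta>0$, this is at most $-cv$ outside a compact set. By (L1) and (L2), $\mu_\star$ exists and
$$\mu_\star(H>E)\le\exp\big(-(\beta+o(1))E^\kappa\big).$$

### 5.3 The lower bound for $\frac54<k<2$

**Proposition 5.1.** *For $\frac54<k<2$, Assumption A holds with the functions $u$ and $\Xi$ of Section 5.2.*

*Proof.* It remains to construct $g$. Put $\hat q=q_0-\alpha\Psi$. We first find $\hat p=\tilde p+o(\mathcal E^{1/2k})$, with $\nabla_p\hat p=O(1)$, such that
$$\mathcal L\hat q=\hat p+o(\mathcal E^{1/2k}),\qquad\mathcal L\hat p=-\mathsf f(\hat q)-\gamma\hat p+o(\mathcal E^{1/2}).\tag{5.7}$$
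For any such $\hat p$, the first equation follows from (5.5). For the second, note that
$$\mathcal L(\tilde p+\gamma\alpha\Psi)=-\mathsf f(q_0)-\gamma\tilde p+o(\mathcal E^{1/2}).$$

If $k>\frac43$, take $\hat p=\tilde p+\gamma\alpha\Psi$. In this range $\frac12-3\nu<\kappa^2/2$, so $\ell=o(\mathcal E^{\kappa/2})$. Hence
$$\mathsf f(q_0)-\mathsf f(\hat q)=O(\ell\,\mathcal E^{1-1/k})=o(\mathcal E^{1/2}),$$
and (5.7) holds.

If $\frac54<k\le\frac43$, one more corrector is needed. Put
$$\mathsf s=(2k-1)(q_0^2+\ell^2)^{k-1},\qquad\hat p=\tilde p+\gamma\alpha\Psi+\alpha\Psi_2\mathsf s .$$
We have $\ell^{2k-2}=H^{\nu-\delta}$ with $\delta=(4k-5)\nu>0$. Since $\mathsf f'$ is Hölder continuous with exponent $2k-2$,
$$\mathsf f(q_0)-\mathsf f(\hat q)-\alpha\Psi\mathsf s=O(\ell^{2k-1})=O(H^{\kappa/2-\delta})=o(\mathcal E^{1/2}).$$
Because $2k-3<0$, we also have
$$\mathsf s\le C\ell^{2k-3}(|q_0|+\ell),\qquad\mathcal L\mathsf s=O(\ell^{2k-3}|p_0|+\mathsf s),\qquad\nabla_p\mathsf s=O(H^{-1/2}\mathsf s).$$
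By (5.4), both $\Psi_2$ and $\mathcal L\Psi_2-\Psi$ are $O(\ell H^{-\nu})$. It follows that
$$\Psi_2\mathsf s=O\big(H^{-\delta}(|q_0|+\ell)\big),\qquad\mathcal L(\Psi_2\mathsf s)=\Psi\mathsf s+O\big(H^{-\delta}(|p_0|+|q_0|+\ell)\big).$$
This proves (5.7) in the second case.

Now let $G=\hat p^2/2+|\hat q|^{2k}/2k+\frac\gamma2\hat p\hat q+C_0$, with $C_0$ large. Then $G+H^\kappa\asymp\mathcal E$ and $\tilde p^2\le CG+o(H^\kappa)$. By (5.7) and the bound $\nabla_p\hat q=O(H^{-3\nu})$,
$$\mathcal LG=-\tfrac\gamma2\big(\hat p^2+|\hat q|^{2k}\big)+o(\mathcal E)\le-cG+o(H^\kappa),\qquad\Gamma(G)=O(G).$$

Put $Z=H+\Lambda G$ and $g=GZ^{\kappa-1}$. As a function of $(G,H)$, it satisfies
$$\kappa Z^{\kappa-1}\le\partial_Gg\le Z^{\kappa-1},\qquad|\partial_Hg|\le g/Z,$$
and its second derivatives are $O(H^{\kappa-2})$. Since $|\mathcal LH|\le C_1(G+H^\kappa)$,
$$\mathcal Lg\le\big(-c\kappa+C_1/\Lambda+o(1)\big)g+o(v).$$
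Fix $\Lambda$ large enough that the coefficient of $g$ is eventually negative.

Finally, $\Gamma(g)=O(H^{\kappa-1}g)$, $g=O(u)$ and $H^{\kappa-1}\mathcal E\asymp v+g$. Along $\{p_0=q_0=0\}$ we have $g=o(u)$. The remaining conditions follow from (5.6). ∎

Since $u\sim\beta H^\kappa$, Theorem 3.5 gives the tail claimed in Theorem 1.1 for $\frac54<k<2$.

### 5.4 The lower bound for $1<k<\frac97$

Further averaging would require more smoothness than the potential has. Instead, we follow one family of nearly periodic solutions. As in the construction of breathers [MA94], they come from the implicit function theorem. Since $\frac97>\frac54$, this will cover all remaining values of $k$.

For a large amplitude $A$, put
$$h=h(A)=\frac{A^{2k}}{2k},\qquad\omega=A^{k-1},\qquad\epsilon(A)=2\gamma T_\infty\beta\kappa\,h^{\kappa-1}\asymp\omega^{-4},$$
and use the norm $|(q,p)|_A=|q|/A+|p|/(A\omega)$. Consider the deterministic system
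$$\ddot q_0=-U'(q_0)+\alpha q_1-\gamma\dot q_0,\qquad\ddot q_1=-U'(q_1)+\alpha q_0+\epsilon(A)\dot q_1.\tag{5.8}$$
We write points of $\mathbb R^4$ as $(z;q_1,p_1)$, with $z=(q_0,p_0)$.

**Lemma 5.2.** *For large $A$ there are $z(A)$, $t(A)\asymp\omega^{-1}$ and $A^+>A$ such that (5.8) carries $x(A)=(z(A);A,0)$ to $-(z(A);A^+,0)$ in time $t(A)$. This trajectory is bounded in $|\cdot|_A$. As $A\to\infty$,*
$$|z(A)|_A\to0,\qquad A^+/A-1\asymp\omega^{-5},\qquad|z(A^+)-z(A)|_A=o(\omega^{-5}),$$
$$\mathcal I(A):=\frac{\epsilon(A)^2}{4\gamma T_\infty}\int_0^{t(A)}p_1^2\,dt\sim\beta\big(h(A^+)^\kappa-h(A)^\kappa\big)\asymp A^{9-7k}.$$

*Proof.* Let $r\in[\frac12,2]$, and consider (5.8) with $\epsilon(rA)$ in place of $\epsilon(A)$. In the variables $q_i(t)=Ax_i(\omega t)$, it reads
$$x_0''=-\mathsf f_A(x_0)+\alpha\omega^{-2}x_1-\gamma\omega^{-1}x_0',\qquad x_1''=-\mathsf f_A(x_1)+\alpha\omega^{-2}x_0+\omega^{-1}\epsilon(rA)x_1'.$$
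Here $\mathsf f_A(x)=A^{1-2k}U'(Ax)$ converges to $\mathsf f$ in $C^1_{\rm loc}$. The flows therefore converge in $C^1_{\rm loc}$, jointly in time, initial data and $r$.

Start from $(z;r,0)$ and solve
$$(x_0,x_0')(s)+z=0,\qquad x_1'(s)=0$$
for the unknowns $(z,s)$. In the limit $A=\infty$, a solution is $z=0$ with $s$ the half period at amplitude $r$. Since $\mathsf f'(0)=0$, the Jacobian there is block diagonal, with blocks $\begin{pmatrix}2&s\\0&2\end{pmatrix}$ and $r^{2k-1}$.

For large $A$, the implicit function theorem gives a solution $(z_A(r),s_A(r))$ that is unique in a fixed neighbourhood of the limiting one. Moreover $z_A\to0$ in $C^1([\frac12,2])$. Define $z(A)$, $t(A)$ and $A^+$ by taking $r=1$. Then $A^+/A\to1$. By uniqueness, $z_A(r)$ is $z(rA)$ in the present units. Hence
$$|z(A^+)-z(A)|_A=o(|A^+/A-1|).$$

Keep $r=1$. The antiperiodic boundary condition implies $\|x_0\|_\infty+\|x_0'\|_\infty\le C\|x_0''\|_\infty$. Since $x_0\to0$ and $\mathsf f_A(0)=0$, we have $\mathsf f_A(x_0)=o(1)x_0$. The first equation then gives
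$$\|x_0\|_{C^2}=O(\omega^{-2}),\qquad\omega^2x_0''=\alpha x_1+o(1).$$
So $\omega^2x_0'$ converges to the antiperiodic primitive of $\alpha Q$ along the free orbit of amplitude one, which is $\alpha\Phi$. In the original units,
$$\gamma\int_0^{t(A)}p_0^2\,dt\sim bh^\kappa t(A),\qquad\epsilon(A)\int_0^{t(A)}p_1^2\,dt\sim2bh^\kappa t(A).$$

The energy gained along the trajectory is the difference of these two quantities. Evaluating $H$ at the endpoints shows that it also equals
$$U(A^+)-U(A)-\alpha q_0(0)(A^+-A)=(1+o(1))A^{2k-1}(A^+-A).$$
Thus $h(A^+)-h(A)\sim bh^\kappa t(A)$. All the remaining claims follow. ∎

In the rescaled variables, the noise in (1.1) carries the factor $\varsigma=A^{-1}\omega^{-3/2}$. Since $k<\frac97$, we have $\varsigma=o(\omega^{-5})$ and $\mathcal I(A)\to\infty$. Put
$$\mathcal B(A)=\{y:|y-x(A)|_A\le\varsigma\}.$$

Let $y\in\mathcal B(A)$. By Lemma 5.2, we can add cubic polynomials of $C^2$ size $o(\omega^{-5})$ to the rescaled trajectory so that it joins $y$ to $-x(A^+)$. The new path solves the rescaled noiseless equations (1.1) with the extra force
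$$\big(0,\ \omega^{-1}\epsilon(A)x_1'\big)+o(\omega^{-5}).$$
The main term has $L^2$ norm of order $\omega^{-5}$. The control $\mathsf h$ that produces this force, when substituted for the rescaled Wiener process, therefore satisfies $\frac12\int|\dot{\mathsf h}|^2=(1+o(1))\mathcal I(A)$.

The Cameron–Martin formula and symmetry give
$$\mathbf P(\|w-\mathsf h\|_\infty\le\eta)\ge e^{-\frac12\int|\dot{\mathsf h}|^2}\,\mathbf P(\|w\|_\infty\le\eta).$$
The rescaled time interval is bounded, and the rescaled drift is uniformly Lipschitz on bounded sets. On the event on the left, Gronwall's lemma places the endpoint within $C\eta\varsigma$ of $-x(A^+)$. For a small fixed $\eta$, it therefore lies in $-\mathcal B(A^+)$.

The measure $\mu_\star$ is invariant, and by uniqueness it is symmetric under $x\mapsto-x$. We conclude that
$$\mu_\star(\mathcal B(A^+))\ge e^{-(1+o(1))\mathcal I(A)}\,\mu_\star(\mathcal B(A)).$$

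Iterate along $A_{n+1}=A_n^+$. Then $A_n\to\infty$, $A_{n+1}/A_n\to1$, and $H\sim h(A_n)$ on $\mathcal B(A_n)$. By Lemma 5.2, $\sum_{j<n}\mathcal I(A_j)\sim\beta h(A_n)^\kappa$. Hence
$$\mu_\star(H>E)\ge\exp\big(-(\beta+o(1))E^\kappa\big).$$
This completes the proof of the tail asymptotics for $k>1$.

## 6 Speed of convergence

### 6.1 The case $k=2$

Let $\zeta>0$, and use the notation of Section 4.2. Let $\tau$ be the hitting time of $K=\{H\le R\}$, with $R$ large. By (4.4),
$$\mathbf E_xG^M(X_t)\le e^{-t}G^M(x)+C.\tag{6.1}$$
The same bound holds with any larger exponent.

**Lemma 6.1.** *One has $\mathbf E_x\tau\le CH(x)$ and $\mathbf P_x(\tau>t)\le C(H(x)/t)^{1+\zeta}$.*

*Proof.* Applying (4.5) and (4.6) to $f(h)=h$ gives $\mathbf E_x\tau\le C(H+G^M)(x)$. Apply this bound after waiting for a time $H(x)$. By (1.5), (6.1) and $G\le CH$, this proves the first claim.

Let $\sigma_E$ be the first time at which $H\notin(R,E)$. The first claim and the Markov property give $\mathbf P_x(\sigma_E>t)\le Ce^{-ct/E}$ for all $x$. With $W=H^{\zeta+1}+G^MH^\zeta$, (4.6) and (4.7) give
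$$\mathbf P_x(\sigma_E<\tau)\le CW(x)E^{-1-\zeta}.$$

Put $E_j=2^{-j}t$. If $\tau>t$, then either $\sigma_t<\tau$, or $\sigma_{E_j}-\sigma_{E_{j+1}}>2^{-j/2}t/4$ for some $j\ge0$. The latter event requires $\sigma_{E_{j+1}}<\tau$. By the strong Markov property,
$$\mathbf P_x(\tau>t)\le CW(x)t^{-1-\zeta}\Big(1+\sum_{j\ge0}2^{j(1+\zeta)}e^{-c2^{j/2}}\Big).$$
For $t\ge2H(x)$, wait again for a time $H(x)$ and use $\mathbf E_xW(X_{H(x)})\le CH(x)^{1+\zeta}$. For smaller $t$ the second claim is trivial. ∎

**Lemma 6.2.** *Let $\mathsf Z$ have density $z^\zeta e^{-z}/\zeta!$ on $(0,\infty)$. Suppose that $t\to\infty$, $H(x)/t\to h\in(0,\infty)$ and $G^M(x)\le t$. Then the law of $\tau/t$ under $\mathbf P_x$ converges to that of $h/(D\mathsf Z)$.*

*Proof.* Fix $\lambda>0$ and put $f(h)=\mathbf Ee^{-\lambda h/(D\mathsf Z)}$. An integration by parts gives $\bar{\mathcal L}f=\lambda f$.

Let $F=F_{f(\cdot/t)}$, and let $\sigma$ be the exit time of $H/t$ from $(\varepsilon,1/\varepsilon)$. Up to time $\sigma$, (4.3) gives
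$$|F-f(H/t)|\le C_\varepsilon G/t,\qquad|(\mathcal L-\lambda/t)F|\le C_\varepsilon G^Mt^{-1-\delta}.$$
By (4.4) and (6.1),
$$\mathbf E_x\int_0^\infty e^{-\lambda s/t}G^M(X_s)\,ds+\mathbf E_x\big[e^{-\lambda\sigma/t}G^M(X_\sigma)\big]\le Ct .$$
In particular, $\mathbf E_x[e^{-\lambda\sigma/t}G(X_\sigma)]=o(t)$. Dynkin's formula now yields
$$\mathbf E_x\big[e^{-\lambda\sigma/t}f(H(X_\sigma)/t)\big]\to f(h).$$

Compare this with $\mathbf E_xe^{-\lambda\tau/t}=\mathbf E_x[e^{-\lambda\sigma/t}\,\mathbf E_{X_\sigma}e^{-\lambda\tau/t}]$. At the lower boundary, both $f(\varepsilon)$ and $\mathbf E_{X_\sigma}e^{-\lambda\tau/t}$ are $1+O(\varepsilon)$, the latter by Lemma 6.1. The upper boundary contributes $O(\varepsilon)$ to both expressions, because $\mathcal LH\le C$ implies $\mathbf E_x[e^{-\lambda\sigma/t}H(X_\sigma)]\le Ct$. Letting $\varepsilon\to0$ proves convergence of the Laplace transforms. ∎

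We now integrate against $\mu_\star$. By Lemma 6.1 and (5.3), the region $H\le\varepsilon t$ contributes at most $C\varepsilon t^{-\zeta}$ to $\mathbf P_{\mu_\star}(\tau>t)$. The region $H\ge t/\varepsilon$ contributes at most $C\varepsilon^\zeta t^{-\zeta}$. By (5.1), the region $G^M>t$ contributes $o(t^{-\zeta})$. Lemma 6.2 applies uniformly on what remains. Therefore
$$t^\zeta\,\mathbf P_{\mu_\star}(\tau>t)\to c_\star\int_0^\infty\zeta h^{-\zeta-1}\,\mathbf P(D\mathsf Z<h)\,dh=c_\star\,\mathbf E(D\mathsf Z)^{-\zeta}=\frac{c_\star}{\zeta!\,D^\zeta}.$$

By (1.5), the function $H^{1+\zeta}$ is admissible. Proposition 3.2 now gives the asymptotics of $d_x(t)$ in Theorem 1.1.

For the uniform bound, write
$$d_x(t)\le\mathbf P_x(\tau>t/2)+\sup_{y\in K}d_y(t/2)\le C(H(x)/t)^{1+\zeta}+Ct^{-\zeta}.$$
Since $d_x\le1$, this implies $d_x(t)\le C(H(x)/t)^\zeta$.

The prefactor cannot be improved. Choose $R$ with $\mu_\star(K)\ge\frac34$, and take $p_0=q_0=0$ and $t=\varepsilon H(x)$. For small $\varepsilon$ and large $H(x)$, Lemma 6.2 gives $d_x(t)\ge\frac12$.

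### 6.2 The case $\frac43<k<2$

Here $m>0$ and $1/(1+m)=\kappa/(1-\kappa)$. Both convergence statements of Theorem 1.1 follow from Proposition 5.1 and Theorem 3.5.

## 7 Weak pinning potentials

### 7.1 The slow variable for $k<1$

As in [Hai09], we separate a corrected centre of mass from the internal motion. Put
$$\hat Q=q_0+\frac{p_0+p_1}\gamma,\qquad y=\big(\sqrt\alpha\,(q_0-q_1),\,p_0,\,p_1\big).$$
These are linear coordinates on $\mathbb R^4$, and $|q_i-\hat Q|\le C|y|$. We have
$$\mathcal L\hat Q=-\frac{V_1'(q_0)+V_1'(q_1)}\gamma,\qquad\Gamma(\hat Q)=\frac{\hat T}\gamma,$$
and
$$dy=(\mathsf Ay+\mathsf F)\,dt+\mathsf B\,dw,\qquad\mathsf A=\begin{pmatrix}0&\sqrt\alpha&-\sqrt\alpha\\-\sqrt\alpha&-\gamma&0\\\sqrt\alpha&0&0\end{pmatrix}.\tag{7.1}$$
Here $\mathsf F=-(0,V_1'(q_0),V_1'(q_1))$ and $\mathsf B\mathsf B^{\top}=2\gamma\operatorname{diag}(0,T,T_\infty)$.

The characteristic polynomial of $\mathsf A$ is $\lambda^3+\gamma\lambda^2+2\alpha\lambda+\alpha\gamma$, whose roots have negative real parts. Direct substitution shows that the positive definite matrix (1.2) solves
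$$\mathsf A\Sigma+\Sigma\mathsf A^\top=-\mathsf B\mathsf B^\top.\tag{7.2}$$

Let $S>0$ solve $\mathsf A^\top S+S\mathsf A=-\mathrm{Id}$. Put
$$Y=1+\langle y,Sy\rangle,\qquad\varrho^2=\hat Q^2+Y,\qquad u=\frac{\varrho^{2k}}{k\hat T},\qquad g=\varrho^{2k-2}Y,\qquad\Xi=0 .$$

**Proposition 7.1.** *For $0<k<1$, these functions satisfy Assumption A with the constants (1.3).*

*Proof.* Here $v=4\varrho^{4k-2}/(\gamma\hat T)$. The size conditions on $u$, $g$ and $\Xi$ are immediate.

Since $|\mathsf F|^2\le C(1+v)=o(\varrho^{2k})$,
$$-CY-o(\varrho^{2k})\le\mathcal LY\le-cY+o(\varrho^{2k}).$$
We also have
$$\mathcal L\hat Q^2=-\tfrac4\gamma\varrho^{2k}+o(\varrho^{2k}+Y).$$
To see this, first consider sequences with $Y/\varrho^2\to0$. Along them, $q_i/\hat Q\to1$ and $|\hat Q|\sim\varrho$. Along sequences with $Y\ge c\varrho^2$, both $\mathcal L\hat Q^2$ and $\varrho^{2k}$ are $O(\varrho+\varrho^{2k})=o(Y)$.

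The chain rule now gives
$$\mathcal Lu=-v+o(v)+O(g),\qquad\Gamma(u)=v+O(v\sqrt Y/\varrho).$$
The last error is $o(v+g)$, because $vY/\varrho^2=o(g)$.

As a function of $(\hat Q^2,Y)$, $g$ is homogeneous of degree $k$. Its derivative in $Y$ lies between $k\varrho^{2k-2}$ and $\varrho^{2k-2}$, and its derivative in $\hat Q^2$ is $O(g/\varrho^2)$. The second-order terms in $\mathcal Lg$ are $O(\varrho^{2k-2})=o(v)$. Hence $\mathcal Lg\le-cg+o(v)$. Finally, $\Gamma(g)=O(\varrho^{2k-2}g)=o(g)$. ∎

By Theorem 3.5, $\mu_\star$ exists and integrates $e^{\xi u}$ for every $\xi<1$. If $k<\frac12$, then $m>0$ and $1/(1+m)=k/(1-k)$. Since $u\le CH$, the same theorem proves both convergence statements for the last row of Theorem 1.1.

### 7.2 The tail of the energy for $k\le1$

*Upper bound for $k<1$.* Put $f_0=\frac12\langle y,\Sigma^{-1}y\rangle$. By (7.2), $\langle\mathsf Ay,\nabla f_0\rangle=-\Gamma(f_0)$. For $\xi\in(0,1)$, let $f=\xi f_0+\theta Y$. By convexity,
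$$\Gamma(f)\le\xi\Gamma(f_0)+\frac{\theta^2}{1-\xi}\Gamma(Y).$$
For small $\theta>0$, this gives $\langle\mathsf Ay,\nabla f\rangle+\Gamma(f)\le-\frac\theta2|y|^2$.

We have $g=o(Y)$, $\Gamma(u)=O(v)$ and $|\mathsf F|^2\le C(1+v)$. Hence $F=\xi u+f$ satisfies
$$e^{-F}\mathcal Le^F\le-\tfrac\theta4|y|^2+C(1+v).$$
Where the right side exceeds $-1$, we have $f=O(1+v)=o(u)$. So, for $\xi<\xi'<1$,
$$\mathcal Le^F\le-e^F+Ce^{\xi'u}.$$
By (L2), $e^{\xi(u+f_0)}$ is integrable for every $\xi<1$.

The middle diagonal entry of $\Sigma$ is $\hat T$, so $T_\star\ge\hat T$. For every $\varepsilon>0$, it follows that
$$H\le(1+\varepsilon)\big(\hat Tu+\tfrac12|y|^2\big)+C_\varepsilon\le(1+\varepsilon)T_\star(u+f_0)+C_\varepsilon .$$
Hence $\mu_\star(H>E)\le\exp(-(1+o(1))E/T_\star)$.

*Lower bound for $k<1$.* For the stationary process, (7.1) gives
$$y(0)=\int_{-\infty}^0e^{-s\mathsf A}\mathsf B\,dw(s)+\int_{-\infty}^0e^{-s\mathsf A}\mathsf F(X_s)\,ds=:y^G+y^R.\tag{7.3}$$
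The first term is centred Gaussian with covariance $\Sigma$.

Since $|\mathsf F|^2=o(u)$, this function has exponential moments of all orders under $\mu_\star$. By Jensen's inequality and the exponential decay of $e^{-s\mathsf A}$, so does $|y^R|^2$. Thus
$$\mu_\star(|y|>r)\ge\mathbf P\big(|y^G|>(1+\varepsilon)r\big)-\mathbf P\big(|y^R|>\varepsilon r\big)=\exp\Big(-\frac{(1+\varepsilon)^2+o(1)}{2T_\star}\,r^2\Big).$$
As $H\ge\frac12|y|^2-C$, this matches the upper bound.

*The case $k=1$.* Now $V_1'(q)=q+O(1)$. Use the coordinates $y\in\mathbb R^4$ from the definition of $T_\star$. Then $y$ solves an equation of the form (7.1) with bounded $\mathsf F$.

The corresponding matrix $\mathsf A$ is stable. Indeed, the noiseless linear flow dissipates energy at rate $\gamma p_0^2$, and its only solution with $p_0\equiv0$ is zero. A quadratic Lyapunov function therefore gives the existence of $\mu_\star$.

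In (7.3), the term $y^R$ is now bounded. Since $H=\frac12|y|^2+O(|y|)$, the Gaussian tail gives $\log\mu_\star(H>E)\sim-E/T_\star$. This completes the proof of Theorem 1.1. ∎
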